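# A short proof of existence for nonlocal transport of measures on networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Camilli, De Maio and Tosin that the frozen-velocity scheme for $\partial_t m+\partial_x(v[m_t]m)=0$ on a network converges, along a subsequence, to a measure-valued solution. It needs no linear well-posedness theory, no expansion over paths and no moment assumptions. We also show that the theorem needs one clarification: the values of the $BV$ distribution matrix at its jump times cannot in general be prescribed.

## 1. Known results and what is new

For nonlocal continuity equations in $\mathbb R^d$, measure solutions can be obtained by contraction (Crippa and Lécureux-Mercier [5]). On an interval they can be obtained by freezing the velocity on short time steps (Evers, Hille and Muntean [6]).

On networks, the reference result is Theorem 4.4 of Camilli, De Maio and Tosin [4], which they call the core result of their paper. (Numbering refers to the arXiv version.) I know of no other proof. Theirs uses:

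- the well-posedness theory for linear transport on networks from [3];
- a representation formula summed over all paths of the network (Theorem 3.5), and the estimates derived from it (Proposition 4.2);
- propagation of first and second moments (Lemma 2.3 and Proposition 4.3);
- a compactness argument, followed by a separate recovery of the traces at the vertices.

**The new proof.** We keep the scheme, which is part of the statement, and the Arzelà–Ascoli theorem. Three observations replace the rest.

1. Junction terms cancel in the weak formulation. The resulting inequality gives the mass bound, equicontinuity and tightness at once.
2. In a short time step no mass can cross a whole arc, so the scheme is solved by one explicit formula.
3. If each outflow is recorded together with the proportions in which it is split, all integrands are continuous. The equation and the vertex condition then pass to the limit together.

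The formula in the second observation is the classical method of characteristics, also used in [3]. The third observation is an instance of Young's idea of generalized curves [8].

The proof, in Section 3, uses no result of [3] or [4]. It removes the moment hypothesis and weakens absolute continuity of the inflow to absence of atoms. It also covers vanishing velocities, which [4] allows but the linear theory [3] excludes.

**The clarification.** In [4] the distribution matrix $P(t)$ is assumed to be $BV$. An atom may reach a junction exactly when $P$ jumps, so there are two readings.

- If $P$ is an element of $BV$, that is, an almost-everywhere class, we prove the theorem in full. The vertex condition holds for a representative whose rows at a jump are convex combinations of the given rows and their one-sided limits.
- If the values of $P$ at its jumps are prescribed, the theorem is false, and there may be no solution at all (Section 5). We prove it under this reading when $P$ is continuous, and also when the initial measure has no atoms and the velocity is positive.

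## 2. Setting and statement

Let $\Gamma$ be a finite connected oriented network without sinks, with its path distance. Each arc $e_j$, $1\le j\le J$, is identified with a closed interval running from its tail $\alpha_j$ to its head $\omega_j$. An arc may be a half-line; terms referring to its missing endpoint are then omitted. Let $\ell\in(0,\infty]$ be the length of the shortest arc.

Write $\mathcal M^+$ for finite positive Borel measures, and put
$$\|\mu\|=\sup\{\langle\mu,\varphi\rangle:\ \|\varphi\|_\infty+\operatorname{Lip}\varphi\le1\}.$$
The data are as follows.

- **Velocities** $v_j[\mu]:e_j\to[0,V]$, for $\mu\in\mathcal M^+(\Gamma)$, such that
$$|v_j[\mu](x)-v_j[\mu'](y)|\le L\big(|x-y|+\|\mu-\mu'\|\big).$$
This is (H1)–(H3) of [4]. No continuity across vertices is assumed.
- **A distribution matrix** $P=(p_{kj})$. For each arc $e_k$ with a head, the row $p_k:[0,T]\to\Delta_k$ has bounded variation. Here $\Delta_k$ is the simplex of probability vectors $q$ with $q_j=0$ unless $e_j$ starts at the head of $e_k$.
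- **An initial measure** $m_0=\sum_j m_0^j$, with $m_0^j\in\mathcal M^+(e_j)$.
- **Inflows** $\sigma_j\in\mathcal M^+([0,T])$ without atoms, equal to zero unless $e_j$ starts at a source.

**Definition.** Let $w_j:e_j\times[0,T]\to[0,V]$ be Borel functions. A curve $m\in C([0,T];\mathcal M^+(\Gamma))$ starting at $m_0$ is a *flow with velocity $w$* if there exist

- measures $m_t^j\in\mathcal M^+(e_j)$, Borel in $t$, with $m_t=\sum_j m_t^j$ for $t=T$ and for a.e. $t$, and
- traces $a_j,b_j\in\mathcal M^+([0,T])$,

such that, for every $j$ and every bounded $C^1$ function $f$ on $e_j\times[0,T]$ with bounded derivatives,
$$
\begin{aligned}
\langle m_T^j,f(\cdot,T)\rangle-\langle m_0^j,f(\cdot,0)\rangle
={}&\int_0^T\langle m_t^j,\partial_tf+w_j\partial_xf\rangle\,dt\\
&+\int f(\alpha_j,t)\,da_j(t)-\int f(\omega_j,t)\,db_j(t),
\end{aligned}\tag{1}
$$
and
$$a_j=\sigma_j+\sum_k p_{kj}\,b_k.\tag{2}$$

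The flow is a *solution* if $w_j(\cdot,t)=v_j[m_t]$. It is an *$N$-th approximation* if $w_j(\cdot,t)=v_j[m_{\lfloor t\rfloor}]$, where $\lfloor t\rfloor$ is the largest multiple of $2^{-N}T$ not exceeding $t$. This is the scheme of [4].

Suppose that $f$ is a test function on every arc and is continuous on $\Gamma\times[0,T]$. Then $\sum_jp_{kj}(t)f(\alpha_j,t)=f(\omega_k,t)$, so the junction terms cancel when (1) is summed over $j$:
$$
\langle m_T,f(\cdot,T)\rangle-\langle m_0,f(\cdot,0)\rangle
=\sum_j\int_0^T\langle m_t^j,\partial_tf+w_j\partial_xf\rangle\,dt+\sum_j\int f(\alpha_j,t)\,d\sigma_j.\tag{3}
$$

For a solution, (2) and (3) are Definition 4.1 of [4]. Identity (1) is how the traces are defined in Step (iii) of the proof there.

Mass can rest at an endpoint $z$ of an arc only while the velocity vanishes there. Indeed, testing (1) with $\varepsilon g((x-z)/\varepsilon)$, where $g\in C_c^1(\mathbb R)$ and $g'(0)=1$, and letting $\varepsilon\to0$ gives $\int w_j(z,t)\,m_t^j(\{z\})\,dt=0$.

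**Theorem.**

**(a)** *An $N$-th approximation exists for every $N$.*

**(b)** *Every sequence $(m^N)$ of $N$-th approximations has a subsequence such that*
$$\sup_{t\in[0,T]}\|m_t^N-m_t\|\to0,$$
*where $m$ is a solution for a representative $\tilde P$ of the $BV$ class of $P$. Moreover,*
$$\tilde p_k(t)\in\operatorname{conv}\{p_k(t-),\,p_k(t),\,p_k(t+)\}\qquad\text{for all }k,t.\tag{4}$$
*In particular, $\tilde P(t)=P(t)$ wherever $P$ is continuous.*

**(c)** *If $m_0$ has no atoms and $v_j[\mu](\alpha_j)>0$ for all $j$ and $\mu$, one can take $\tilde P=P$ at the jumps too.*

In (4) we set $p_k(0-)=p_k(0)$ and $p_k(T+)=p_k(T)$. Part (b) applies to every sequence of approximations, so it covers the sequence of [4] without any appeal to uniqueness.

Besides the Arzelà–Ascoli theorem, we use three textbook facts about finite positive measures on Polish spaces.

- The distance $\|\mu-\mu'\|$ metrizes weak convergence [2, Theorem 8.3.2].
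- Bounded tight families are relatively compact (Prokhorov's theorem [2, Theorem 8.6.2]).
- A measure on a product is the integral of probability measures on the fibres against its first marginal (disintegration [1, Theorem 5.3.1]).

## 3. Proof of (a) and (b)

### Step 1. All flows lie in one compact set

Let $m$ be any flow. Let $\varphi$ be bounded and Lipschitz on $\Gamma$, and $C^1$ on each arc. Taking $f=\varphi(x)\psi(t)$ in (3) and using the continuity of $m$, we get, for $s\le t$,
$$\langle m_t-m_s,\varphi\rangle=\sum_j\int_s^t\langle m_r^j,w_j\varphi'\rangle\,dr+\sum_j\varphi(\alpha_j)\,\sigma_j([s,t]).\tag{5}$$
The choice $\varphi=1$ gives $m_t(\Gamma)\le M:=m_0(\Gamma)+\sum_j\sigma_j([0,T])$. Hence
$$|\langle m_t-m_s,\varphi\rangle|\le VM(t-s)\operatorname{Lip}\varphi+\sum_j|\varphi(\alpha_j)|\,\sigma_j([s,t]).\tag{6}$$
By smoothing on each arc with the endpoint values fixed, (6) extends to all bounded Lipschitz $\varphi$.

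Taking the supremum over $\varphi$ gives
$$\|m_t-m_s\|\le VM(t-s)+\sum_j\sigma_j([s,t]).$$
Since the $\sigma_j$ have no atoms, the family of all flows is equicontinuous.

Next let $d(x)$ be the distance from $x$ to the set of vertices, and apply (6) to $\varphi_R=\min\{1,d/R\}$:
$$m_t(\{d>R\})\le\langle m_0,\varphi_R\rangle+VMT/R.$$
The right side tends to $0$ as $R\to\infty$, and $\{d\le R\}$ is compact. So the measures $m_t$ are tight, uniformly in $t$ and in the flow. By Prokhorov and Arzelà–Ascoli, the flows form a relatively compact subset of $C([0,T];\mathcal M^+(\Gamma))$.

### Step 2. The approximations exist

Subdivide the time steps into intervals $[s,s')$ of length at most $\ell/V$. Suppose the approximation has been built up to time $s$. On $[s,s')$ the velocity $w_j=v_j[m_{\lfloor s\rfloor}]$ is then known and independent of time. Extend it continuously to $\mathbb R$ by constants, let $\Phi^j$ be its flow map, and let
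$$\tau_j(x)=\inf\{t\ge s:\Phi^j_{t-s}(x)=\omega_j\}\in[s,\infty],\qquad x\in e_j.$$

On $[s,s')$, first define $b_j$ as the restriction of the image measure $(\tau_j)_\#m_s^j$. Then define $a_j$ by (2). Finally, for $s\le t\le s'$, put
$$m_t^j=\int_{\{\tau_j\ge t\}}\delta_{\Phi^j_{t-s}(x)}\,dm_s^j(x)+\int_{[s,t)}\delta_{\Phi^j_{t-r}(\alpha_j)}\,da_j(r).$$
Both terms are carried by $e_j$, the second because $V(t-r)\le\ell$.

The derivative of $f$ along a trajectory is $\partial_tf+w_j\partial_xf$. Integrate it along the trajectory from $(x,s)$ up to time $\min\{\tau_j(x),t\}$, and then against $dm_s^j(x)$. Integrate it also along the trajectory from $(\alpha_j,r)$ up to time $t$, and then against $da_j(r)$ on $[s,t)$. By Fubini's theorem, the sum of the two identities is (1) on $[s,t]$, with the traces restricted to $[s,t)$.

Summing over $j$ with $f=\varphi(x)$ gives (5), so $m_t=\sum_jm_t^j$ is continuous on $[s,s']$. Adding the identities over consecutive intervals gives (1) on $[0,T]$. This proves (a).

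### Step 3. Passage to the limit

Fix a test function $f=f(x)$ on $e_k$ with $0\le f\le1$, $f(\alpha_k)=0$ and $f(\omega_k)=1$. Then (1) gives a bound independent of $N$:
$$b_k^N([0,T])\le M+VMT\|f'\|_\infty.$$

Let $G_k\subset[0,T]\times\Delta_k$ be the closure of the graph of $p_k$. It is compact, and its section at time $t$ is $\{p_k(t-),p_k(t),p_k(t+)\}$. Let $\nu_k^N\in\mathcal M^+(G_k)$ be the image of $b_k^N$ under $t\mapsto(t,p_k(t))$. For $h\in C([0,T])$, this definition and (2) give
$$\int h\,db_k^N=\int h(t)\,d\nu_k^N(t,q),\qquad
\int h\,da_j^N=\int h\,d\sigma_j+\sum_k\int h(t)\,q_j\,d\nu_k^N(t,q).\tag{7}$$

By Step 1 and Prokhorov's theorem, there is a subsequence along which $m^N\to m$ uniformly and, weakly,
$$m_T^{N,j}\to m_T^j,\qquad m_t^{N,j}\,dt\to\mu^j,\qquad\nu_k^N\to\nu_k.$$
We have $\sum_jm_T^j=m_T$ and $\sum_j\mu^j=m_t\,dt$. So, by Radon–Nikodym, $\mu^j=m_t^j\,dt$ with $\sum_jm_t^j=m_t$ for a.e. $t$.

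The integrands in (7) are continuous. Hence $a_j^N$ and $b_k^N$ converge weakly to measures $a_j$ and $b_k$ that satisfy (7) with $\nu_k$ in place of $\nu_k^N$.

The function $w_j(x,t)=v_j[m_t](x)$ is bounded and continuous on $e_j\times[0,T]$, and
$$|w_j^N-w_j|\le L\|m^N_{\lfloor t\rfloor}-m_{\lfloor t\rfloor}\|+L\|m_{\lfloor t\rfloor}-m_t\|\to0$$
uniformly. Therefore every term of (1) converges, and the limit satisfies (1).

Finally, disintegrate $\nu_k=\nu_{k,t}(dq)\,b_k(dt)$ and set
$$\tilde p_k(t)=\int q\,d\nu_{k,t}(q).$$
The limit of (7) is then exactly (2) with $\tilde P$. Since $\nu_k$ is carried by $G_k$, (4) holds for $b_k$-a.e. $t$. At the remaining times put $\tilde p_k=p_k$.

By (4), $\tilde p_k$ takes values in $\Delta_k$, differs from $p_k$ only at its countably many jumps, and satisfies $\sum_t|\tilde p_k(t)-p_k(t)|\le\operatorname{Var}p_k$. So it is a representative of $p_k$ with bounded variation. This proves (b). ∎

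## 4. Proof of the supplement (c)

Since $\tilde P=P$ outside a countable set, it suffices to show that no $b_k$ has an atom. Suppose $b_k(\{t\})>0$. Extend $w_k$ to $x\in\mathbb R$ as in Step 2, and let $\xi$ solve $\xi'(r)=w_k(\xi(r),r)$ on $[0,T]$ with $\xi(t)=\omega_k$. Put
$$f=e^{-y^2},\qquad y=e^{Lr}\,(x-\xi(r))/\varepsilon.$$
Then
$$\partial_rf+w_k\partial_xf=-2yf\,\frac{e^{Lr}}{\varepsilon}\,\big[L(x-\xi)+w_k(x,r)-w_k(\xi,r)\big]\le0,$$
because $w_k$ is $L$-Lipschitz in $x$. Insert $f$ in (1) and let $\varepsilon\to0$:
$$b_k(\{t\})\le m_0^k(\{\xi(0)\})+a_k(\{r:\xi(r)=\alpha_k\}).$$

The first term vanishes. The function $\xi$ is nondecreasing and has positive derivative whenever it equals $\alpha_k$. So the last set consists of a single time $s$, with $s\le t-\ell/V$ and $a_k(\{s\})>0$. Since $\sigma_k$ has no atoms, (2) shows that some $b_i$ has an atom at $s$. Repeating the argument produces an atom at a negative time, which is absurd. ∎

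## 5. The values at the jumps cannot be prescribed

This section is not needed for the proof. It shows that the choice of representative in (b) is unavoidable.

Take $T=1$ and a single vertex, with one incoming arc $e_1=(-\infty,0]$ and two outgoing arcs $e_2,e_3=[0,\infty)$. Write $p_{13}=p$ and $p_{12}=1-p$. Let $\varphi=\min\{x,1\}$ on $e_3$ and $\varphi=0$ elsewhere. On all arcs put
$$v[\mu]=1+\min\{\tfrac12,\langle\mu,\varphi\rangle\}.$$
This velocity satisfies (H1)–(H3). The initial measures below are purely atomic with compact support, so all the hypotheses of [4] hold.

For any solution, let $S(t)=\int_0^tv[m_r]\,dr$. Testing (1) with $\psi(t)g(x-S(t))$ gives, for a.e. $t$, the following identity of measures on $\mathbb R$:
$$m_t^j=\int\delta_{x+S(t)}\,dm_0^j(x)+\int_{[0,t]}\delta_{S(t)-S(r)}\,d(a_j-b_j)(r).\tag{8}$$
The measure $m_t^1$ vanishes on $(0,\infty)$. Thus, in the examples below, $b_1$ is the image of $m_0^1$ under the arrival time $x\mapsto S^{-1}(-x)$.

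**Example 1: one jump, and the limit of the scheme violates (2).** Let
$$m_0^1=\delta_{-1/2},\qquad m_0^2=0,\qquad m_0^3=\delta_0,\qquad p=\mathbf 1_{(t_*,1]},\quad t_*=\log\tfrac32.$$
Until the atom on $e_1$ arrives, $S'=1+S$. So it arrives at $t_*$, and (2) sends it into $e_2$.

In the scheme, $S=e^t-1$ is replaced by its Euler polygon, which is strictly smaller for $t>0$. In every approximation the atom therefore arrives after $t_*$ and enters $e_3$. It does so in the limit as well.

The step of [4] that fails here is the last sentence of Step (iii): $b^N\to b$ does not imply $p\,b^N\to p\,b$.

**Example 2: no solution exists.** This construction is modelled on Yablo's paradox [7]. Let $x_n=4^{-n}$ and
$$m_0=m_0^1=\sum_{n\ge1}2^{-n}\delta_{-x_n},\qquad p=\sum_{n\ge1}2^{-n}\mathbf 1_{[x_n,2x_n)}.$$
The function $p$ is right-continuous and has variation $2$.

Suppose a solution exists with these pointwise values of $p$. Atom $n$ arrives at time $\theta_n=S^{-1}(x_n)\in[\frac23x_n,x_n]$, and these times decrease strictly with $n$. Say that atom $n$ *turns* if $p(\theta_n)>0$. By (2) and (8), for a.e. $t$,
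$$\langle m_t,\varphi\rangle=\sum_{k:\,\theta_k<t}2^{-k}\,p(\theta_k)\,\min\{1,S(t)-x_k\}.$$
Since $p$ vanishes on $[\frac23x_n,x_n)$ and $p(x_n)>0$,
$$n\text{ turns}\iff\theta_n=x_n\iff v[m_t]=1\text{ for a.e. }t<\theta_n\iff\text{no }k>n\text{ turns}.$$
If some $n$ turns, then no $k>n$ turns. The equivalence for $n+1$ then says that $n+1$ turns, a contradiction. If no atom turns, the equivalence says that every atom turns. Hence there is no solution.

The other usual conventions do not help. The same argument applies if $p$ takes its midpoint values at the jumps. For left-continuous $p$, use the intervals $(x_n/2,x_n]$ and the velocity $1-\min\{\frac13,\langle\mu,\varphi\rangle\}$.

**Remark on uniqueness.** Uniqueness and continuous dependence are separate statements in [4] (Corollary 4.7 and Proposition 4.6). We do not claim them, because they fail under these hypotheses.

In Example 2 take instead $p=\sum_n2^{-n}\mathbf 1_{[x_n/2,x_n)}$. One solution has $v\equiv1$, and no atom turns. For a second, apply the Theorem to a continuous $\hat p$ equal to $2^{-n}$ on each $[x_n/2,x_n]$. Then every atom turns, so $\theta_n<x_n$ and $\hat p(\theta_n)=p(\theta_n)$ for all $n$. This is therefore also a solution for $p$.

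**Remark on Cantor parts.** The paper [4] adopts the convention that measures have no Cantor part, but does not verify it for the limit. We do not need it for the data, and it cannot be required of solutions.

To see this, take a half-line with inflow $dt$, $m_0=0$ and $v[\mu]=\min\{1,\operatorname{dist}(\mu(\Gamma),C)\}$, where $C\subset[0,1]$ is a Cantor set of positive length. Then $m_t(\Gamma)=t$. As in (8), $m_1$ is the image of Lebesgue measure under $s\mapsto\int_s^1\operatorname{dist}(r,C)\,dr$. This map is injective and sends $C$ to a null set, so $m_1$ has a nonzero Cantor part.
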